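\documentclass[preprintnumbers,amsmath,amssymb,pra,nofootinbib]{revtex4}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\RE}{\operatorname{Re}}

\begin{document}

\title{Globalizing generalized Carleman linearization: one linear system for all analytic ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a constant bidiagonal matrix, independent of the vector field, that linearizes every real-analytic system of ordinary differential equations (ODEs). Its finite truncations converge to the solution for every initial condition on the whole forward interval of existence, without re-expansion. A tridiagonal, norm-preserving variant converges on every symmetric interval of existence. Both are built from decreasing steps $h_k$, and we prove that they converge for all analytic systems if and only if $\sum_k h_k=\infty$ and $kh_k\to0$. The criterion extends to regular Denjoy--Carleman classes, where it can be met exactly when the class is quasi-analytic. For analytic systems every subgeometric rate is attainable, whereas no polynomial linearization has a geometric rate for all initial conditions, even for $\dot x=x^2$. As a consequence, the polyflow conjecture of Jungers and Tabuada holds for analytic vector fields, and it fails for smooth ones. We close with the Lorenz system, two Hamiltonian examples, and the place of chaos in the linear picture.
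\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A nonlinear ODE system becomes linear once enough functions of the state are adjoined as new variables. Carleman used monomials for this purpose~\cite{carleman}. Kowalski, Gomez and Gonzalez Acosta~\cite{KGG} recently allowed any family closed under the Lie derivative, and studied three rules for choosing it: time derivatives (Rule~1), monomials (Rule~2), and products of other functions (Rule~3). Their main theorem states that, for an analytic vector field, the infinite linear system reproduces the Taylor series of the solution. It therefore represents the solution for short times. Longer times are reached by returning to the nonlinear variables and expanding again. Convergence of the truncations is proved there only for Rule~1, inside the Taylor disc.

Other convergence results are also restricted. For monomials there are geometric error bounds on a limited time horizon or under stability assumptions~\cite{forets,amini,boreale,wang}, and there is a Fourier analogue~\cite{fourier}. The horizon can be extended by switching between local embeddings~\cite{novikau}, or by a conformal resummation adapted to the equation and the initial state~\cite{zhu}. Galerkin projections of the Koopman generator~\cite{galerkin} depend on the vector field and on a chosen region of phase space. Jungers and Tabuada~\cite{JT} built stable linear approximations, called polyflows, from the Lie derivatives of the state. They proved convergence inside the Taylor disc, and conjectured that near an asymptotically stable equilibrium a suitable choice converges for all positive times.

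Recovering a function from its derivatives at one point is a classical subject. It was treated by Mittag-Leffler and Lindel\"of for analytic functions~\cite{hardy} and by Carleman for quasi-analytic ones~\cite{carleman26}; see~\cite{kiro} for a recent account. The two scalar expansions used below also have precedents. The one behind our bidiagonal rule is, in the variable $e^{-t}$, a quasi-power series of Badalyan~\cite{badalyan}, who used such series to represent quasi-analytic functions. Our sufficiency statement for that rule may thus overlap with his expansion theorems, although the proof does not use them. The operators in our tridiagonal rule are, up to normalization, the chromatic derivatives of Ignjatovi\'c~\cite{chromatic}. That work assumes sublinear growth of the recurrence coefficients, whereas we show that superlinear growth is necessary here.

This paper goes beyond the theorem of Ref.~\cite{KGG} in three respects. First, the plain truncations of one fixed banded matrix converge globally, for all systems and initial conditions, and we determine exactly which steps achieve this. Second, analyticity is relaxed to quasi-analyticity, which is shown to be the exact threshold. Third, we determine the attainable rates of convergence. To our knowledge, no linearization with the first property was known.

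Section~\ref{sec:formalism} contains the construction and the main results. Section~\ref{sec:applications} applies them to the examples of Ref.~\cite{KGG}, Section~\ref{sec:chaos} concerns chaos, and Section~\ref{sec:conclusions} concludes. The Appendices prove the estimates used in the main proof.

\section{Reformulation of nonlinear ODE systems as one linear chain}\label{sec:formalism}

Consider
\begin{equation}\label{ode}
\dot\bx=\bff(\bx,t),\qquad \bx(0)=\bx_0\in\mathbb R^N,
\end{equation}
with $\bff$ smooth on an open set. Let $(T_-,T_+)$ be the maximal interval of existence and $L=\partial_t+\bff\cdot\nabla_\bx$. Following Ref.~\cite{KGG}, a family of functions of $(\bx,t)$ is \emph{$L$-closed} if it starts with the components of $\bx$ and $L$ maps each member to a finite combination of members with constant coefficients. Vectors are measured in the maximum norm.

To describe regularity, fix numbers $m_k$ and $\Lambda$ such that
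\begin{equation}\label{weights}
m_1=1,\qquad m_k/k\ \text{is nondecreasing},\qquad m_{2k}\le\Lambda m_k,
\end{equation}
and put $M_0=1$, $M_k=m_1\cdots m_k$. A function is in the Denjoy--Carleman class $C^M$ if on each compact set its derivatives of order $k$ are bounded by $B^{k+1}M_k$ for some $B$. The choice $m_k=k$ gives the real-analytic functions. By~\eqref{weights}, $m_k\ge k$ and $m_k$ grows at most polynomially, so $C^M$ is closed under products and differentiation. The Denjoy--Carleman theorem says that $C^M$ is quasi-analytic if and only if $\sum1/m_k=\infty$~\cite{hormander}.

\begin{definition}[Chain rules]\label{def:rules}
Let $h_0\ge h_1\ge\dots>0$, $\bg_{-1}=0$ and $\bg_0=\bx$. Continuing the numbering of Ref.~\cite{KGG}, define
\begin{equation}
\text{Rule 4:}\quad \bg_{k+1}=\bg_k+h_kL\bg_k,\qquad\qquad
\text{Rule 5:}\quad \bg_{k+1}=\bg_{k-1}+h_kL\bg_k .
\end{equation}
\end{definition}

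Both families are $L$-closed. Along a solution, the blocks $\mathbf X_k(t)=\bg_k(\bx(t),t)$ obey
\begin{equation}\label{chains}
\text{Rule 4:}\quad h_k\dot{\mathbf X}_k=\mathbf X_{k+1}-\mathbf X_k,\qquad\qquad
\text{Rule 5:}\quad h_k\dot{\mathbf X}_k=\mathbf X_{k+1}-\mathbf X_{k-1}.
\end{equation}
The matrix of~\eqref{chains} is $\sA\otimes\mathbf I_N$, and $\sA$ depends only on the steps. Let $\sA_n$ be its section with indices $0,\dots,n-1$. The truncated system has dimension $nN$ and gives the approximant
\begin{equation}\label{approx}
\bx_{(n)}(t)=\sum_{k=0}^{n-1}\big[e^{t\sA_n}\big]_{0k}\,\bg_k(\bx_0,0).
\end{equation}
For Rule~4 the eigenvalues of $\sA_n$ are $-1/h_k$. For $t\ge0$ the matrix $e^{t\sA_n}$ is then nonnegative with row sums at most $1$. For Rule~5 the matrix $\operatorname{diag}(h_k)\sA_n$ is antisymmetric, so the eigenvalues are imaginary and $\sum_kh_k\|\mathbf X_k\|_2^2$ is conserved by the truncated system.

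\begin{definition}[Universality]\label{def:univ}
For $T>0$, let $J=[0,T]$ for Rule~4 and $J=[-T,T]$ for Rule~5. A rule with given steps is \emph{universal for $C^M$} if $\bx_{(n)}\to\bx$ uniformly on $J$ for every $N$, every $\bff\in C^M$, every $\bx_0$, and every $J\subset(T_-,T_+)$.
\end{definition}

The error has an exact representation. Write $\bg_k=p_k(L)\bx$, where $p_k$ is a polynomial of degree $k$ with leading coefficient $h_0\cdots h_{k-1}$. With $D=d/dt$, define for a scalar function $\varphi$
\begin{equation}
S_n\varphi(t)=\sum_{k<n}\big[e^{t\sA_n}\big]_{0k}\,(p_k(D)\varphi)(0),\qquad
K_n(s)=\frac{[e^{s\sA_n}]_{0,n-1}}{h_{n-1}} .
\end{equation}
Then $\bx_{(n)}=S_n\bx$ componentwise. The vector $Y=(p_k(D)\varphi)_{k<n}$ solves $\dot Y=\sA_nY+h_{n-1}^{-1}(p_n(D)\varphi)\,e_{n-1}$, so Duhamel's formula gives
\begin{equation}\label{duhamel}
\varphi(t)-S_n\varphi(t)=\int_0^tK_n(s)\,(p_n(D)\varphi)(t-s)\,ds .
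\end{equation}
Similarly, $(z-\sA_n)(p_k(z))_{k<n}=h_{n-1}^{-1}p_n(z)\,e_{n-1}$. Hence the zeros of $p_n$ are eigenvalues of $\sA_n$, and
\begin{equation}\label{laplace}
\int_0^\infty e^{-zs}K_n(s)\,ds=\frac1{p_n(z)}\qquad(\RE z>0).
\end{equation}
Finally, let $r_n=r_n(T)$ be the positive root of
\begin{equation}\label{rn}
\sum_{k<n}\frac{h_k}{2+h_kr}=T+2,
\end{equation}
with $r_n=0$ if there is none. If $\sum h_k=\infty$, then $r_n\to\infty$. We write $J_\delta$ for the closed $\delta$-neighborhood of $J$ in $\mathbb C$.

\begin{theorem}\label{thm:main}
Assume~\eqref{weights}. The following statements hold for each of Rules~4 and~5.
\begin{enumerate}
\item[(i)] The rule is universal for $C^M$ if and only if
\begin{equation}\label{criterion}
\sum_kh_k=\infty\qquad\text{and}\qquad h_km_k\to0 .
\end{equation}
\item[(ii)] Steps satisfying~\eqref{criterion} exist if and only if $C^M$ is quasi-analytic.
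\item[(iii)] Let $\sum h_k=\infty$ and $kh_k\to0$. If $\bx$ extends holomorphically to $J_\delta$, $0<\delta\le1$, with $\|\bx\|\le B$ there, then
\begin{equation}\label{rate}
\max_{t\in J}\|\bx(t)-\bx_{(n)}(t)\|\le C\,(1+T)^2B\,e^{-\delta r_n(T)/2},
\end{equation}
where $C$ depends only on the steps and on $\delta$. For analytic $\bff$, such $\delta$ and $B$ exist for every $J\subset(T_-,T_+)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put
\begin{equation}\label{Wkappa}
W(\rho)=\prod_{k\ge0}(1+h_k^2\rho^2),\qquad \kappa(\rho)=\#\{k\ge1:m_k\le\rho\}.
\end{equation}
We use two estimates from the Appendices. By Lemma~\ref{lem:holo}, for $\varphi$ holomorphic on $J_\delta$,
\begin{equation}\label{key}
\max_J|\varphi-S_n\varphi|\le C(1+T)^2\,I_n(\delta)\max_{J_\delta}|\varphi|,\qquad
I_n(\delta)=\int_0^\infty(1+\rho)^3W(\rho)\,e^{-\delta\rho-(r_n-\rho)_+}\,d\rho .
\end{equation}
By Lemma~\ref{lem:count}, if $h_km_k\to0$, then for every $\varepsilon>0$
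\begin{equation}\label{small}
(1+\rho)^3W(\rho)\le C_\varepsilon\,e^{\varepsilon\kappa(\rho)}\le C_\varepsilon\,e^{\varepsilon\rho}.
\end{equation}
Under~\eqref{criterion}, dominated convergence then gives $I_n(\delta)\to0$ for every $\delta>0$.

\emph{Proof of (iii).} Use~\eqref{small} with $m_k=k$ and $\varepsilon=\delta/4$. Since $\delta\rho/2+(r_n-\rho)_+\ge\delta r_n/2$, we get $I_n(\delta)\le Ce^{-\delta r_n/2}$, and~\eqref{key} gives~\eqref{rate}. The last assertion holds because solutions of analytic ODEs are analytic.

\emph{Sufficiency in (i).} Choose $[t_c-a,t_c+a]\subset(T_-,T_+)$ with $J$ in its interior. Expand a component $x$ of the solution in Chebyshev polynomials,
\[
x=\sum_{j\ge0}c_j\varphi_j,\qquad \varphi_j(s)=\cos\Big(j\arccos\frac{s-t_c}{a}\Big).
\]
Lemma~\ref{lem:reg} gives $\lambda\ge1$ with $|c_j|\le Ce^{-\kappa(j)/\lambda}$. By Lemma~\ref{lem:count}(c), these coefficients decay faster than any power of $j$. The series can therefore be differentiated termwise, and $x-S_nx=\sum_jc_j(\varphi_j-S_n\varphi_j)$.

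The function $\arccos((s-t_c)/a)$ is holomorphic near $J$ and real on the real axis there. So there are $\delta_0\in(0,1]$ and $\gamma>0$ such that $|\varphi_j|\le e^{\gamma\delta j}$ on $J_\delta$ for all $\delta\le\delta_0$. Fix $\varepsilon>0$ with $4\varepsilon\le\delta_0$ and $(2\gamma+1)\varepsilon\le1/(2\lambda)$. For $j\ge1$ put
\[
\delta_j=2\varepsilon\,(\kappa(j)+1)/j\le\delta_0 .
\]
Lemma~\ref{lem:count}(a) yields $\varepsilon\kappa(\rho)\le\varepsilon(\kappa(j)+1)+\delta_j\rho/2$ for all $\rho$. With~\eqref{small}, this gives $I_n(\delta_j)\le Cje^{\varepsilon\kappa(j)}$. Applying~\eqref{key} with $\delta=\delta_j$,
\[
|c_j|\max_J|\varphi_j-S_n\varphi_j|\le Cj\,e^{[(2\gamma+1)\varepsilon-1/\lambda]\kappa(j)}\le Cj\,e^{-\kappa(j)/(2\lambda)} .
\]
The right-hand side is summable and independent of $n$. For each fixed $j\ge0$ the left-hand side tends to zero, because $I_n(\delta_j)\to0$. Hence $S_nx\to x$ uniformly on $J$.

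\emph{Necessity of $\sum h_k=\infty$.} Suppose that $\sum h_k<\infty$, and take $\dot x=0$, $x_0=1$. For even $n$ we have $p_n(0)=1$ in both rules. By~\eqref{duhamel} the error is then $\int_0^tK_n(s)\,ds$, which is at most $C(1+t)$ in modulus by Lemma~\ref{lem:chain}(b) with $r=0$. By~\eqref{laplace}, its integral against $e^{-t}$ over $[0,\infty)$ equals
\[
1/p_n(1)\ge\prod_k(1+h_k)^{-1}>0 .
\]
By dominated convergence, the error cannot tend to zero for all $t\ge0$.

\emph{Necessity of $h_km_k\to0$.} Suppose that $h_nm_n\ge c>0$ for infinitely many $n$, and consider only those $n\ge2$. The zeros $z_1,\dots,z_n$ of $p_n$ satisfy $\RE z_j\le0$ and $|z_j|\le\|\sA_n\|_\infty\le2m_n/c$. Let $\Delta_n(t)$ be the coefficient of $z^{n-1}$ in the polynomial
\[
z\mapsto S_n[e^{z\,\cdot}](t)=\sum_{k<n}[e^{t\sA_n}]_{0k}\,p_k(z).
\]
We bound $\Delta_n$ from below and from above.

Since $\Delta_n=h_0\cdots h_{n-1}K_n$, its Laplace transform is $\prod_j(z-z_j)^{-1}$. Thus $\Delta_n$ is the convolution of the functions $e^{z_js}$, and $|\Delta_n(s)|\le s^{n-1}/(n-1)!$ for $s\ge0$. At $z=m_n$ the transform has modulus at least $(\beta m_n)^{-n}$, where $\beta=1+2/c$. Fix $T$ with $e^{-T/2}\le1/(4\beta)$. As $m_n\ge n$,
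\[
\int_T^\infty e^{-m_ns}|\Delta_n(s)|\,ds\le e^{-m_nT/2}(2/m_n)^n\le(2\beta m_n)^{-n}.
\]
It follows that
\begin{equation}\label{lower}
\max_{[0,T]}|\Delta_n|\ge\tfrac12(\beta m_n)^{-n}.
\end{equation}

Now assume universality and set $B=4\beta\Lambda^2$. Consider the Banach space of real smooth functions on $\mathbb R$ with finite norm $\|\varphi\|=\sup_{k,s}|\varphi^{(k)}(s)|/(B^kM_k)$. Each such $\varphi$ solves the equation $\dot x=\varphi'(t)$, which is of class $C^M$. The uniform boundedness principle therefore gives $\max_{[0,T]}|S_n\varphi|\le C\|\varphi\|$, with $C$ independent of $n$.

For real $|\xi|\le Bm_n$, the functions $\cos\xi s$ and $\sin\xi s$ have norm at most $\sup_km_n^k/M_k\le\Lambda^{2n}$, by Lemma~\ref{lem:count}(d). Hence $|S_n[e^{i\xi\,\cdot}](t)|\le2C\Lambda^{2n}$ for these $\xi$ and $t\in[0,T]$. By Chebyshev's inequality, a polynomial of degree at most $n-1$ bounded by $1$ on $[-\ell,\ell]$ has its coefficient of order $n-1$ bounded by $2^{n-2}\ell^{1-n}$. Consequently
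\[
\max_{[0,T]}|\Delta_n|\le C\Lambda^{2n}\Big(\frac2{Bm_n}\Big)^{n-1}.
\]
Together with~\eqref{lower}, this gives $1\le CBm_n2^{-n}$. That is false for large $n$, since $m_n$ grows polynomially.

\emph{Proof of (ii).} Condition~\eqref{criterion} implies $\sum1/m_k=\infty$. Conversely, if this series diverges, take $1/h_k=m_{k+1}\sum_{j\le k+1}1/m_j$. These steps decrease and $h_km_k\to0$. Their sum diverges by the Abel--Dini theorem.
\end{proof}

\begin{corollary}[Rates]\label{cor:rates}
Let $h_k=1/((k+1)\omega_k)$, where $\omega_k$ is nondecreasing and unbounded with $1\le\omega_k\le\log\log(k+16)$. Then both rules are universal for analytic systems, and
\begin{equation}\label{rnbound}
r_n(T)\ge n\,e^{-2(T+2)\omega_n}
\end{equation}
whenever the right-hand side is at least $2$. In particular, for analytic $\bff$ and $J\subset(T_-,T_+)$:
\begin{enumerate}
\item[(a)] with $\omega_k=\log\log(k+16)$, the error on $J$ is $O\big(\exp[-c\,n/(\log n)^{2T+4}]\big)$ for some $c>0$;
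\item[(b)] for any positive sequence $\varepsilon_n\to0$, there are steps, independent of $\bff$, $\bx_0$ and $J$, for which the error on $J$ is $O(e^{-\varepsilon_nn})$.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition~\eqref{criterion} holds with $m_k=k$. With $\omega=\omega_n$, the sum in~\eqref{rn} is at least
\[
\int_1^n\frac{du}{2\omega u+r}=\frac1{2\omega}\log\frac{2\omega n+r}{2\omega+r}\ge\frac1{2\omega}\log\frac nr\qquad(r\ge2).
\]
This proves~\eqref{rnbound}, and (a) follows from~\eqref{rate}. For (b), let $\omega_n$ grow so slowly that $\omega_n=o(\log(1/\varepsilon_n))$. Then $r_n(T)/(n\varepsilon_n)\to\infty$ for every $T$.
\end{proof}

Part (b) cannot be improved to a geometric rate, even by a polynomial rule designed for a single equation. For $\dot x=x^2$, the flow is $x_0/(1-tx_0)$. Rules~4 and~5 approximate it by polynomials of degree at most $n$ in $x_0$, as does any truncation whose variables are polynomials of degree at most $n$. The following obstruction is an instance of a theorem of M\"uller and Yavrian~\cite{MY}; we include a direct proof.

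\begin{proposition}[No geometric rate]\label{prop:nogeo}
Fix $t>0$. Let $P_n$ be polynomials of degree at most $n$ that are uniformly bounded on each compact subset of $(-\infty,0]$. Then there is no $q<1$ with $\max_{-1\le y\le0}|P_n(y)-y/(1-ty)|=O(q^n)$.
\end{proposition}

\begin{proof}
Suppose there is. The polynomial $E_n(y)=(1-ty)P_n(y)-y$ has degree at most $n+1$, is $O(q^n)$ on $[-1,0]$, and satisfies $E_n(1/t)=-1/t$. Fix an open disc containing $[-1,0]$ and $1/t$. Bernstein's growth inequality for the segment $[-R,0]$ gives $|E_n|\le C_Re^{(n+1)\eta_R}$ on the disc, where $\eta_R\to0$ as $R\to\infty$. Let $\alpha>0$ be the harmonic measure of $[-1,0]$ at $1/t$ in the slit disc. The two-constants theorem gives
\[
1/t\le(Cq^n)^\alpha\big(C_Re^{(n+1)\eta_R}\big)^{1-\alpha}.
\]
For large $R$ the right-hand side tends to zero with $n$, a contradiction.
\end{proof}

We turn to Conjecture~1 of Jungers and Tabuada~\cite{JT}, with the initial data used in their main theorem. For an autonomous system, a polyflow approximant of order $n$ is the solution of
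\begin{equation}\label{polyflow}
\boldsymbol\pi_n^{(n)}=\sum_{i<n}\Gamma_{n,i}\,\boldsymbol\pi_n^{(i)},\qquad\boldsymbol\pi_n^{(i)}(0)=(L^i\bx)(\bx_0)\quad(i<n).
\end{equation}
The constant matrices $\Gamma_{n,i}$ may depend on $\bff$ but not on $\bx_0$. The conjecture is that, if the origin is an asymptotically stable equilibrium, they can be chosen so that $\boldsymbol\pi_n(t)\to\bx(t)$ for all $t\ge0$ and all $\bx_0$ near the origin.

\begin{corollary}[Polyflow conjecture]\label{cor:JT}
Assume~\eqref{weights}. The conjecture holds for all $\bff\in C^M$ if and only if $C^M$ is quasi-analytic. In particular, it is true for analytic fields and false for $C^\infty$ fields. In the quasi-analytic case the $\Gamma_{n,i}$ can be taken scalar and independent of $\bff$, with~\eqref{polyflow} asymptotically stable. Convergence then holds for every $\bx_0$ on $[0,T_+)$, whether or not there is an equilibrium.
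\end{corollary}

\begin{proof}
Let $C^M$ be quasi-analytic, and use Rule~4 with steps satisfying~\eqref{criterion}. By the Cayley--Hamilton theorem, $\prod_{k<n}(1+h_kD)\,\bx_{(n)}=0$, which is an asymptotically stable equation. Since $K_n(s)=O(s^{n-1})$, Eq.~\eqref{duhamel} gives $\bx-\bx_{(n)}=O(t^n)$. So $\bx_{(n)}$ solves a problem of the form~\eqref{polyflow}, and Theorem~\ref{thm:main} applies.

Now let $\sum1/m_k<\infty$. For any nonincreasing positive sequence $a_k$ with finite sum $a$, there is a nonzero smooth $u\ge0$ supported in $[0,a]$ with $|u^{(k)}|\le2^k/(a_0\cdots a_k)$~\cite[Theorem~1.3.5]{hormander}. Take $a_0=\eta$ and $a_k=\min(\eta,2/m_k)$ with $\eta$ small, then translate and multiply by a constant. This gives, for each $j\ge0$, a nonzero $b_j\ge0$ with compact support in $(2^{-j-1},2^{-j})$ and $|b_j^{(k)}|\le2^{-j}M_k$ for all $k$. Put
\[
f(x)=-x\Big(1+\sum_jb_j(x)\Big).
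\]
Then $f\in C^M$, and the origin is globally asymptotically stable.

Near each point $y_j=2^{-j}$ we have $f(x)=-x$, so $(L^ix)(y_j)=(-1)^iy_j$. Whatever the coefficients in~\eqref{polyflow}, the ratio $\pi_n(t)/y_j$ for $x_0=y_j$ is therefore independent of $j$. The true orbit from $y_j$ crosses the support of $b_j$ before time $\log2$, and so
\[
2^{-1-2^{-j}}\le x(\log2)/y_j<1/2 .
\]
These ratios tend to $1/2$ without attaining it, so they are not eventually constant. Convergence thus fails in every neighborhood of the origin.
\end{proof}

\begin{remark}[Scope of the results]
Rule~4 applied to the time-reversed system covers $(T_-,0]$, so two pieces represent the whole maximal solution. For Rule~5 we claim only $|t|<\min(T_+,-T_-)$. We make no claim about the truncations of Rules~2 and~3. All statements concern exact arithmetic: the data $\bg_k(\bx_0,0)$ may be large, and their evaluation may involve cancellation.
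\end{remark}

\section{Applications}\label{sec:applications}

Throughout this section we use the steps of Corollary~\ref{cor:rates}(a). The matrices are the same in all examples.

\subsection{Lorenz system}

For the Lorenz field the quadratic terms cancel in $\bx\cdot\bff(\bx)$, so $|\bx\cdot\bff|\le C\|\bx\|^2$ and all solutions exist for all real times. For any parameters and any initial state, Rule~4 therefore converges for all $t\ge0$, and Rule~5 for all $t\in\mathbb R$. The truncation has $3n$ variables, against $\binom{n+3}{3}-1$ for monomials of degree at most $n$.

On a compact invariant set such as the attractor, Cauchy's existence theorem gives $\delta$ and $B$ in~\eqref{rate} that are independent of $\bx_0$ and $T$. By~\eqref{rnbound}, $r_n(T)\ge\sqrt n$ when $n\ge4$ and $T\le(\log n)/(4\omega_n)-2$. Up to this time the error is at most $C(\log n)^2e^{-\delta\sqrt n/2}$, uniformly on the attractor.

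\subsection{Quartic Hamiltonian and nonlinear pendulum}

Both systems are analytic, and conservation of energy shows that their solutions exist for all real times. Rule~5 represents every motion, including the separatrix of the pendulum, as a locally uniform limit of trigonometric sums. The frequencies are those of $\sA_n$, and only the amplitudes depend on the system and the initial state. For the pendulum $\dot x=y$, $\dot y=-\sin x$, the angle components of the first four blocks are
\[
x,\qquad h_0y,\qquad x-h_0h_1\sin x,\qquad(h_0+h_2)\,y-h_0h_1h_2\,y\cos x .
\]

\section{Where is the chaos in the linear system?}\label{sec:chaos}

Reference~\cite{KGG} asks whether the infinite linear system can itself be chaotic. For the chains~\eqref{chains}, the matrix cannot tell the Lorenz system from a harmonic oscillator. Its truncations are contractions for Rule~4 and isometries for Rule~5. Even so, they reproduce the sensitivity of the flow.

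\begin{corollary}\label{cor:chaos}
Let $\bff\in C^M$ and assume~\eqref{criterion}. Then $\partial\bx_{(n)}(t)/\partial\bx_0\to\partial\bx(t)/\partial\bx_0$ uniformly on each $J\subset(T_-,T_+)$, so the finite-time Lyapunov exponents converge. Moreover, for Rule~4,
\begin{equation}\label{sens}
\sup_{0\le t<T_+}\Big\|\frac{\partial\bx(t)}{\partial\bx_0}\Big\|\le\sup_k\Big\|\frac{\partial\bg_k(\bx_0,0)}{\partial\bx_0}\Big\| .
\end{equation}
\end{corollary}

\begin{proof}
The system $\dot\bx=\bff$, $\dot{\mathbf v}=(\partial_\bx\bff)\mathbf v$ is of class $C^M$ and has the same interval of existence. Apply Theorem~\ref{thm:main} to it, noting that $S_n$ commutes with $\partial/\partial\bx_0$. For~\eqref{sens}, differentiate~\eqref{approx}, whose coefficients are nonnegative with sum at most $1$, and let $n\to\infty$.
\end{proof}

A positive Lyapunov exponent thus forces the derivatives of the data $\bg_k(\bx_0,0)$ to be unbounded in $k$. In this formulation, sensitivity to initial conditions comes entirely from the lifting of $\bx_0$.

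\section{Conclusions}\label{sec:conclusions}

Two explicit $L$-closed families turn the local representation of Ref.~\cite{KGG} into a global one, with convergent truncations and a matrix that does not depend on the system. The criterion~\eqref{criterion} is necessary and sufficient for both. The regularity threshold is quasi-analyticity, which also decides the polyflow conjecture. For analytic systems all subgeometric rates occur, and no polynomial rule has a geometric rate for all initial conditions. We leave open whether a single banded matrix can cover both sides of an asymmetric interval of existence.

\appendix

\section{Estimates for the chains}\label{app:chain}

Define
\[
\text{Rule 4:}\ \ \theta(y)=\log(1+y),\ \ \nu(z)=(\RE z)_+;\qquad
\text{Rule 5:}\ \ \theta(y)=\operatorname{arsinh}(y/2),\ \ \nu(z)=|\RE z|,
\]
and put $\Theta_n(r)=\sum_{k<n}\theta(h_kr)$. In both cases $\theta'(y)\ge1/(2+y)$ and $e^{\theta(y)}\le1+y$ for $y\ge0$. Also, $\max_{s\in J}\RE(zs)=T\nu(z)$. In Appendices~\ref{app:chain} and~\ref{app:holo}, the constants $C$ depend only on $h_0$ and $h_1$.

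\begin{lemma}\label{lem:chain}
For any nonincreasing positive steps, with $W$ as in~\eqref{Wkappa}:
\begin{enumerate}
\item[(a)] $|p_n(z)|\le5\,W(|z|)\,e^{\Theta_n(\nu(z))}$ for all $z\in\mathbb C$;
\item[(b)] $\int_Je^{-r|s|}|K_n(s)|\,ds\le C(1+T)(1+r)^3e^{-\Theta_n(r)}$ for all $r\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\rho=|z|$ and $\nu=\nu(z)$.

\emph{Rule 4.} Here $p_n(z)=\prod_{k<n}(1+h_kz)$, and (a) follows from $|1+hz|^2\le(1+h\nu)^2(1+h^2\rho^2)$. Since $K_n\ge0$ on $[0,\infty)$, Eq.~\eqref{laplace} bounds the integral in (b) by $1/p_n(r)=e^{-\Theta_n(r)}$. The case $r=0$ follows by continuity.

\emph{Rule 5, part (a).} We may assume $W(\rho)<\infty$. Then the number $k_0$ of indices with $h_k\rho>1$ is finite. The recurrence $p_{k+1}=p_{k-1}+h_kzp_k$ gives
\begin{equation}\label{phase1}
\max(|p_k|,|p_{k-1}|)\le\prod_{j<k}(1+h_j\rho)\le\prod_{j<k}(1+h_j^2\rho^2)\qquad(k\le k_0),
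\end{equation}
which settles the case $n\le k_0$.

For $k\ge k_0$ we use quadratic forms of Tur\'an type:
\[
N_k=|p_k|^2+|p_{k-1}|^2,\qquad Q_k=N_k-h_k\RE(zp_{k-1}\bar p_k),\qquad\tilde Q_{k+1}=N_{k+1}-h_k\RE(zp_k\bar p_{k+1}).
\]
Since $h_k\rho\le1$, we have
\[
Q_k\le\tfrac32N_k,\qquad N_k\le(1+h_k\rho)Q_k,\qquad N_{k+1}\le2\tilde Q_{k+1}.
\]
The recurrence gives $\tilde Q_{k+1}=|p_k|^2+\RE(p_{k-1}\bar p_{k+1})$, and hence
\[
\tilde Q_{k+1}=Q_k+2h_k\,\RE z\,\RE(p_{k-1}\bar p_k)\le Q_k+h_k\nu N_k\le Q_k\,e^{h_k\nu+h_k^2\rho^2}.
\]
Furthermore,
\[
Q_{k+1}-\tilde Q_{k+1}\le\tfrac12(h_k-h_{k+1})\rho\,N_{k+1}\le(h_k-h_{k+1})\rho\,\tilde Q_{k+1},
\]
and $\sum_{k\ge k_0}(h_k-h_{k+1})\rho\le1$. Iterating these inequalities and using~\eqref{phase1},
\[
|p_n|^2\le2Q_n\le6e\prod_{k<k_0}(1+h_k^2\rho^2)^2\,\exp\sum_{k_0\le k<n}(h_k\nu+h_k^2\rho^2).
\]
For $0\le y\le1$ we have $y/2\le\theta(y)+y^2/48$ and $\frac{25}{48}y^2\le\log(1+y^2)$. Taking square roots gives (a).

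\emph{Rule 5, part (b).} Let $\psi(s)=e^{-s\sA_n}e_0$, so that
\begin{equation}\label{psi}
h_k\dot\psi_k=\psi_{k-1}-\psi_{k+1},\qquad\psi_{-1}=\psi_n=0 .
\end{equation}
Antisymmetry of $\operatorname{diag}(h_k)\sA_n$ gives $K_n=\psi_{n-1}/h_0$. We use exponential weights, as in the Combes--Thomas method. Put $a_0=1$, $a_k=a_{k-1}e^{\theta(h_kr)}$ and $b=1+h_0r$. Then
\[
a_k^2-a_{k-1}^2=rh_ka_ka_{k-1},\qquad a_{k-1}\le a_k\le b\,a_{k-1}.
\]
For a real solution $\chi$ of~\eqref{psi}, let $E[\chi]=\sum_{k<n}h_ka_k^2\chi_k^2$. Since the steps are nonincreasing,
\[
\Big|\frac{dE[\chi]}{ds}\Big|=\Big|2r\sum_{k=1}^{n-1}h_ka_ka_{k-1}\chi_k\chi_{k-1}\Big|\le2rE[\chi].
\]
Apply this to $\psi$ and to $\dot\psi$, whose initial values are $e_0$ and $e_1/h_1$ (the latter is $0$ if $n=1$). We obtain
\[
E[\psi]\le h_0e^{2r|s|},\qquad E[\dot\psi]\le b^2h_1^{-1}e^{2r|s|}.
\]

It remains to bound the last entry of $\psi$ without losing a factor $1/h_{n-1}$. Let $F_k=\psi_k^2+\psi_{k-1}^2$, so that $F_0=\psi_0^2$ and $F_n=\psi_{n-1}^2$. By~\eqref{psi},
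\[
F_{k+1}-F_k=-2h_k\dot\psi_k\psi_{k-1}+h_k^2\dot\psi_k^2\le h_k\psi_{k-1}^2+(1+h_0)h_k\dot\psi_k^2 .
\]
Summation by parts, together with $\sum_{k<n}h_ka_k^2\psi_{k-1}^2\le b^2E[\psi]$, gives
\begin{align*}
a_{n-1}^2\psi_{n-1}^2&=F_0+\sum_{k=0}^{n-1}a_k^2(F_{k+1}-F_k)+\sum_{k=1}^{n-1}(a_k^2-a_{k-1}^2)F_k\\
&\le\big[h_0^{-1}+b^2+r(1+b^2)\big]E[\psi]+(1+h_0)E[\dot\psi]\le C(1+r)^3e^{2r|s|}.
\end{align*}
Since $e^{\Theta_n(r)}\le b\,a_{n-1}$, we conclude that $|K_n(s)|\le C(1+r)^{5/2}e^{r|s|-\Theta_n(r)}$. This implies (b).
\end{proof}

\section{Error for holomorphic functions}\label{app:holo}

\begin{lemma}\label{lem:holo}
Let $0<\delta\le1$, and let $\varphi$ be holomorphic in a neighborhood of $J_\delta$. Then~\eqref{key} holds.
\end{lemma}

\begin{proof}
We first treat exponentials. Let $R_n(z,t)=e^{zt}-S_n[e^{z\,\cdot}](t)$, $\rho=|z|$ and $\nu=\nu(z)$. By~\eqref{duhamel},
\[
R_n(z,t)=p_n(z)\int_0^tK_n(s)\,e^{z(t-s)}ds .
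\]
For $t\in J$, $s$ between $0$ and $t$, and $r\ge\nu$, we have $|e^{z(t-s)}|\le e^{r(T-|s|)}$. Lemma~\ref{lem:chain} therefore gives
\[
e^{-T\nu}|R_n(z,t)|\le C(1+T)(1+r)^3W(\rho)\exp\big[(r-\nu)T-\Theta_n(r)+\Theta_n(\nu)\big].
\]
If $\rho\ge r_n$, take $r=\nu$. If $\rho<r_n$, take $r=r_n$. In the second case $\Theta_n'\ge T+2$ on $[0,r_n]$ by~\eqref{rn}, so the exponent is at most $-2(r_n-\rho)$. Also $(1+r_n)^3\le C(1+\rho)^3e^{r_n-\rho}$. In both cases
\begin{equation}\label{symbol}
e^{-T\nu(z)}|R_n(z,t)|\le C(1+T)(1+\rho)^3W(\rho)\,e^{-(r_n-\rho)_+}.
\end{equation}

Next we superpose exponentials, as in P\'olya's representation. For $\zeta\in\partial J_\delta$, let $s_\zeta$ be the nearest point of $J$ and put $u=\overline{(\zeta-s_\zeta)}/\delta$. Then $|u|=1$ and $\RE(u\zeta)=\delta+T\nu(u)$. Hence
\[
\frac1{\zeta-s}=u\int_0^\infty e^{-\rho u\zeta}e^{\rho us}\,d\rho ,
\]
and this integral converges uniformly for $s\in J$, together with all its $s$-derivatives. The operator $S_n$ involves only finitely many derivatives at $0\in J$. Cauchy's formula thus yields
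\[
\varphi(t)-S_n\varphi(t)=\frac1{2\pi i}\oint_{\partial J_\delta}\varphi(\zeta)\,u\int_0^\infty e^{-\rho u\zeta}R_n(\rho u,t)\,d\rho\,d\zeta .
\]
Here $|e^{-\rho u\zeta}|=e^{-\delta\rho-T\nu(\rho u)}$, and the contour has length at most $4T+2\pi$. Inserting~\eqref{symbol} proves~\eqref{key}.
\end{proof}

\section{Weights and regularity of solutions}\label{app:weights}

\begin{lemma}\label{lem:count}
Under~\eqref{weights}, the function $\kappa$ of~\eqref{Wkappa} satisfies:
\begin{enumerate}
\item[(a)] $\kappa(\lambda\rho)\le\lambda(\kappa(\rho)+1)$ for $\lambda\ge1$;
\item[(b)] $\kappa(\Lambda\rho)\ge2\kappa(\rho)$;
\item[(c)] $\frac12\rho^{1/\log_2\Lambda}\le\kappa(\rho)\le\rho$ for $\rho\ge1$;
\item[(d)] $\log\sup_k(\rho^k/M_k)=\sum_{m_k\le\rho}\log(\rho/m_k)\le2\kappa(\rho)\log\Lambda$.
\end{enumerate}
If $h_km_k\to0$, then~\eqref{small} holds for every $\varepsilon>0$.
\end{lemma}

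\begin{proof}
Let $q=\kappa(\rho)+1$. For $k\ge q$ we have $m_k\ge km_q/q>k\rho/q$, which gives (a). Part (b) follows from $m_{2k}\le\Lambda m_k$. Part (c) follows from (b), $\kappa(1)=1$ and $m_k\ge k$. The sum in (d) equals $\int_0^\rho\kappa(s)\,ds/s$. By (b), the interval $[\Lambda^{-i-1}\rho,\Lambda^{-i}\rho]$ contributes at most $2^{-i}\kappa(\rho)\log\Lambda$ to this integral, which proves (d).

Now let $v(\rho)=\sum_{k\ge1}\log(1+\rho^2/m_k^2)$. By (d), the terms with $k<q$ sum to at most $(\log2+4\log\Lambda)\kappa(\rho)$. The remaining terms sum to at most $q^2\sum_{k\ge q}k^{-2}\le2q$. So $v\le C(\kappa+1)$ with $C$ depending only on $\Lambda$. For each $i$ there is $k_i\ge1$ such that $h_k\le\Lambda^{-i}/m_k$ for $k\ge k_i$. By (b),
\[
\log W(\rho)\le k_i\log(1+h_0^2\rho^2)+v(\Lambda^{-i}\rho)\le k_i\log(1+h_0^2\rho^2)+C\big(2^{-i}\kappa(\rho)+1\big).
\]
Since $i$ is arbitrary and $\log\rho=o(\kappa(\rho))$ by (c), this proves~\eqref{small}.
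\end{proof}

That solutions inherit the class of $\bff$ is known~\cite{komatsu}. We give the short majorant argument in the form needed above.

\begin{lemma}\label{lem:reg}
Let $\bff\in C^M$ and $[t_c-a,t_c+a]\subset(T_-,T_+)$. There are $C$ and $\lambda\ge1$ such that the Chebyshev coefficients of each component of $\bx$ on this interval satisfy $|c_j|\le Ce^{-\kappa(j)/\lambda}$.
\end{lemma}

\begin{proof}
Let $s(\vartheta)=t_c+a\cos\vartheta$ and $\mathbf y(\vartheta)=\bx(s(\vartheta))$. The $c_j$ are the cosine coefficients of a component of $\mathbf y$. The vector $Z=(\mathbf y,s,\vartheta)$ solves $Z'=G(Z)$ with
\[
G=\big(-a\sin\vartheta\,\bff(\mathbf y,s),\,-a\sin\vartheta,\,1\big).
\]
Put $\mu_k=M_k/k!$. Along the orbit, $\|\partial^\alpha G\|\le B_0^{|\alpha|+1}|\alpha|!\,\mu_{|\alpha|}$ for some $B_0$. By~\eqref{weights}, $\mu_k$ is nondecreasing and $\mu_i\mu_j\le\mu_{i+j}$.

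Each component of $Z^{(k)}=(G\cdot\nabla)^{k-1}G$ is a polynomial with nonnegative coefficients in the derivatives of $G$, and each of its monomials has total differentiation order $k-1$. Therefore $\|Z^{(k)}\|\le\mu_{k-1}\|\hat Z^{(k)}(0)\|$, where
\[
\hat Z_i'=\frac{B_0}{1-B_0\sum_l\hat Z_l},\qquad\hat Z(0)=0 .
\]
The function $\hat Z$ is analytic at $0$, so $\|\mathbf y^{(k)}\|\le B^{k+1}M_k$ for some $B\ge1$ and all $k$.

Integration by parts gives $|c_j|\le2B^{k+1}M_k/j^k$ for all $j\ge1$ and $k\ge0$. Take $\lambda=eB$ and $k=\kappa(j/\lambda)$. Then $M_k\le(j/\lambda)^k$, so $|c_j|\le2Be^{-k}$. Finally, $k\ge\kappa(j)/\lambda-1$ by Lemma~\ref{lem:count}(a).
\end{proof}

\end{document}
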